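\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dpi}{\,{\rm d}\pi}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Littlewood--Paley theory for affine buildings]
{Sharp endpoint Littlewood--Paley theory for affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

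\begin{abstract}
The boundary of an affine building of rank $r$ carries an $r$-parameter filtration
whose conditional expectations need not commute. For every thick, locally finite,
regular affine building we prove that the maximal function, the square function and
the martingale transforms are of weak type $L(\log L)^{r-1}$ and are bounded on $L^p$,
$1<p<\infty$, with norms $O((p-1)^{-r})$ as $p\to1$. Both exponents are optimal.
For triangle buildings this lowers the bound $L(\log L)^3$ of Steger and Trojan to $L\log L$.
\end{abstract}

\maketitle

\section{Introduction}
For a one parameter filtration, the maximal function, the square function and the
martingale transforms are bounded on $L^p$ for $p\in(1,\infty)$ and are of weak type
$(1,1)$, see \cite{burk1}. In a product of $r$ filtrations every further parameter
costs one logarithm: by the theorem of Jessen, Marcinkiewicz and Zygmund \cite{jmz}
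the maximal function is of weak type $L(\log L)^{r-1}$. Much of the product theory
survives under the commutation condition $(F_4)$ of Cairoli and Walsh \cite{cw}.
For regular filtrations this includes the comparison of the maximal function with the
square function, see \cite{bro, rey1}.

Affine buildings provide natural filtrations for which $(F_4)$ fails. Let $\scrX$ be a
thick, locally finite, regular affine building of rank $r\ge1$. Let $P$ be its
co-weight lattice, with fundamental co-weights $\lambda_1,\dots,\lambda_r$. For
$J\subset I=\{1,\dots,r\}$ put $\lambda_J=\sum_{j\in J}\lambda_j$, and let
$\varrho=\lambda_I$. The set $\Omega_0$ of chambers at infinity opposite to a fixed one
carries a measure $\pi$ and a filtration $(\calF_\lambda:\lambda\in P)$, described in
Section \ref{sec:2}. With $f_\lambda=\EE_\lambda f=\EE[f|\calF_\lambda]$ we set
\[
 d_\lambda=\sum_{J\subset I}(-1)^{|J|}\EE_{\lambda-\lambda_J},\qquad
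 M^*f=\sup_{\lambda\in P}|f_\lambda|,\qquad
 Sf=\Big(\sum_{\lambda\in P}|d_\lambda f|^2\Big)^{1/2}.
\]
A \emph{martingale transform} is an operator $T=\sum_\lambda a_\lambda d_\lambda$ where
$a_\lambda$ is $\calF_{\lambda-\varrho}$-measurable and $|a_\lambda|\le1$.
For example, if $\scrX$ is the building of $\operatorname{GL}(r+1,\QQ_p)$, then $\Omega_0$ is the
group of unipotent upper triangular matrices. For $\lambda=\sum k_i\lambda_i$ the
atoms of $\calF_\lambda$ are then the cosets of the subgroup
$\{|x_{ij}|\le p^{-(k_i+\dots+k_{j-1})}\text{ for } i<j\}$.

Steger and Trojan \cite{st} proved that $M^*$, $S$ and $T$ are bounded on $L^p(\Omega_0)$,
$p\in(1,\infty)$, when $\scrX$ has type $\tilde A_2$, and that $M^*$ is then of weak type
$L(\log L)^3$. They raised two problems: the exact behavior close to $L^1$, and the
extension to other types and to higher rank. For the first they announced a sequel,
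which to our knowledge has not appeared. We solve both problems. In the following
theorems $p'=p/(p-1)$, and the constants $C,c>0$ depend only on the type of $\scrX$ and
on its largest thickness parameter.

\begin{main}\label{thm:A}
For all $t>0$
\begin{equation}\label{eq:weak}
 \pi\big(\{M^*f>t\}\big)\le C\int\frac{|f|}{t}\log^{r-1}\Big(e+\frac{|f|}{t}\Big)\dpi .
\end{equation}
Moreover, $\norm{M^*f}_{L^p}\le C(p')^r\norm{f}_{L^p}$ for $p\in(1,\infty]$.
\end{main}

\begin{main}\label{thm:B}
The estimate \eqref{eq:weak} holds with $Sf$ in place of $M^*f$. For $p\in(1,\infty)$
and $f\in L^p(\Omega_0)$, with $C_p=C\max\{p,p'\}^r$,
\[
 C_p^{-1}\norm{f}_{L^p}\le\norm{Sf}_{L^p}\le C_p\norm{f}_{L^p}.
\]
\end{main}

\begin{main}\label{thm:C}
Let $T$ be a martingale transform. If the right-hand side of \eqref{eq:weak} is finite,
then the series $Tf$ converges unconditionally in measure, and \eqref{eq:weak} holds with
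$|Tf|$ in place of $M^*f$. If $f\in L^p(\Omega_0)$, $p\in(1,\infty)$, then it converges
unconditionally in $L^p$ and $\norm{Tf}_{L^p}\le C_p\norm{f}_{L^p}$.
\end{main}

\begin{main}\label{thm:D}
Let $f$ be the indicator of an atom of $\calF_0$, so that $\norm{f}_{L^p}=1$.
For $0<t<c$ and $1<p\le2$,
\[
 \pi\big(\{M^*f>t\}\big)\ge c\,t^{-1}\log^{r-1}(1/t),\qquad
 \norm{M^*f}_{L^p}\ge c\,(p-1)^{-r}.
\]
The same holds for $Sf$, and for $|Tf|$ with a suitable $T$ depending on $t$ or $p$.
\end{main}

Thus the weak type is that of a product of $r$ filtrations, although the atoms of
$\calF_\lambda$ have one side length for each positive root. No group action is assumed,
so exotic and reducible buildings are included. By the usual density argument,
Theorem \ref{thm:A} also shows that for $f\in L(\log L)^{r-1}$ we have $f_\lambda\to f$
almost everywhere when all coordinates of $\lambda$ tend to infinity, at arbitrary rates.

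For real groups, $L^p$ estimates with $p>1$ for related maximal functions are due to
Sj\"ogren \cite{sj}, Christ \cite{ch}, and Ricci and Stein \cite{rs}. The Euclidean
counterpart of Theorem \ref{thm:A} is Zygmund's conjecture on rectangles whose sides
are monotone functions of fewer parameters. It is false in general, by an example of
Soria \cite{so}. With a single dependent side it was proved by C\'ordoba \cite{co} in
$\RR^3$ and, following work of Rey \cite{rey2}, by Martikainen \cite{ma} in every dimension.
These theorems concern commuting filtrations. In the example above the filtrations do not
commute, and there are $r(r-1)/2$ dependent sides.

Our proofs rest on the inequality
\begin{equation}\label{eq:key}
 \sum_{\mu\in P}\int\frac{|d_\mu f|^2}{(1+f_{\mu-m\varrho})^2}\dpi\lesssim\int\Psi(f)\dpi,
 \qquad \Psi(t)=\frac{t^2}{1+t}\log^{r-1}(e+t),
\end{equation}
for $f\ge0$ and a suitable constant $m$. We first show that a random gallery of maximal
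length forgets its starting point (Lemma \ref{lem:gallery}). This takes the place of the
$\tilde A_2$ identity used in \cite{st}. It lets us factor $d_\mu$ through compositions of
exactly $r$ one parameter martingale differences, similar to the operators $L_iR_j$
of \cite{st}. A convexity argument in the style of Burkholder \cite{burk2}, applied once
for each factor, then gives \eqref{eq:key}. To reach $M^*$, we move the walls into general
position and expand the martingale over the vertices of the new arrangement. This is a
version of the cone decomposition of Lawrence and Varchenko \cite{la, va}. Controlling a
maximal function by a square function goes back, in two parameters, to Brossard \cite{bro}.
Martikainen \cite{ma} combines such control with weighted square function estimates, as we do.

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ as above. A \emph{constant} has the same
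dependence; in particular it never depends on a point of $P$.

\section{Affine buildings}\label{sec:2}
\subsection{Coxeter complex}
Let $\Phi$ be a reduced root system of rank $r$, possibly reducible, regarded as a set of
linear forms on a Euclidean space $\mathfrak a$. Let $\alpha_1,\dots,\alpha_r$ be a base and
$\Phi^+$ the set of positive roots. The co-weights are defined by
$\alpha_i(\lambda_j)=\delta_{ij}$, and $P=\sum\ZZ\lambda_i$. A root $\beta\in\Phi^+$
\emph{involves} $\alpha_i$ if $\beta(\lambda_i)\ge1$. We put
\[
 n_0=\max_{\beta\in\Phi^+}\beta(\varrho),\qquad
 \calS_0=\{x\in\mathfrak a:\alpha_i(x)\ge0\text{ for all }i\in I\},
\]
and write $\lambda\preceq\mu$ if $\mu-\lambda\in\calS_0$. The \emph{walls}
$H_{\alpha,k}=\{\alpha=k\}$, $\alpha\in\Phi^+$, $k\in\ZZ$, cut $\mathfrak a$ into the chambers
of the Coxeter complex $\Sigma$.

By a \emph{convex set} we mean an intersection of closed half-spaces bounded by walls
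which contains a chamber. For such a set $K$, let $\calH(K)$ be the set of walls meeting its
interior. If $K$ and $K'$ share a chamber, the smallest convex set $K\vee K'$ containing both
satisfies $\calH(K\vee K')=\calH(K)\cup\calH(K')$. We call $K$ and $K'$ \emph{compatible} if
they share a chamber and $\calH(K\cap K')=\calH(K)\cap\calH(K')$.

\subsection{Buildings and charts}
Let $\scrX$ be a building of type $\Sigma$ with its complete system of apartments; see
\cite{ab} for the general theory. We assume that the number of chambers containing a panel
is finite, is at least three, and depends only on the type of the panel. The last condition,
regularity, is automatic when no factor of $\scrX$ is a tree. Moreover, all panels in a wall
$H$ give the same number, which we denote by $q_H+1$. Both facts are in \cite[\S2]{park}.
Let $q=\max_H q_H$.

A \emph{chart} on a convex set $K$ is the restriction to $K$ of a type-preserving isomorphism
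from $\Sigma$ onto an apartment. We use three standard facts, see \cite[Chapters 5, 11]{ab}
and \cite[\S1]{parr}.
\begin{itemize}
\item[(B1)] If two charts on $\Sigma$ agree on a chamber, the set where they agree is convex.
\item[(B2)] A half-apartment and a chamber having a panel in its boundary wall lie in a common
apartment.
\item[(B3)] Two sectors with the same special base vertex, whose initial chambers are opposite
in the link of that vertex, lie in a common apartment.
\end{itemize}

\begin{lemma}\label{lem:count}
If $K\subset K'$ and $\calH(K')\setminus\calH(K)$ is finite, then every chart on $K$ has exactly
$\prod_{H\in\calH(K')\setminus\calH(K)}q_H$ extensions to $K'$.
\end{lemma}
\begin{proof}
Suppose $K\ne K'$. Choose adjacent chambers $c\subset K$ and $c'\subset K'$ with
$c'\not\subset K$, and let $H$ be the wall between them. Then $K$ lies on one side of $H$, and the
smallest convex set $K''$ containing $K\cup c'$ has $\calH(K'')=\calH(K)\cup\{H\}$. By (B1), an
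extension to $K''$ is determined by the image of $c'$. By (B2), each of the $q_H$ possible
images occurs. The lemma follows by induction.
\end{proof}

Hence, for a chart $\kappa$ on $K$, there is a unique probability distribution on the extensions
of $\kappa$ to $\Sigma$ which is uniform on each $K'$ as in Lemma \ref{lem:count}. A chart with
this distribution is a \emph{random extension} of $\kappa$.

\begin{lemma}\label{lem:random}
Let $\kappa$ be a chart on $K$.
\begin{enumerate}
\item[(i)] If $K$ and $K'$ are compatible, then random extensions of $\kappa$ and of
$\kappa|_{K\cap K'}$ have the same distribution on $K'$.
\item[(ii)] If $K\subset K'$, then a random extension of $\kappa$, conditioned on its restriction
$\kappa'$ to $K'$, is a random extension of $\kappa'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), by exhausting $K'$, we may assume that $\calH(K')\setminus\calH(K\cap K')$ is finite.
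By (B1), restriction maps the extensions of $\kappa$ to $K\vee K'$ injectively into the extensions
of $\kappa|_{K\cap K'}$ to $K'$. By Lemma \ref{lem:count} these two sets have the same size.

Part (ii) is clear if $\calH(K')\setminus\calH(K)$ is finite. In general, exhaust $K'$ by sets
$K_n\supset K$ with this property, and let $L$ be a bounded convex set containing a chamber of $K$.
For large $n$ the sets $K'$ and $K_n\vee L$ are compatible and intersect in $K_n$. By (i), the
conditional distribution on $L$, given the restriction to $K_n$, is that of a random extension
of $\kappa'$. Now let $n\to\infty$.
\end{proof}

\subsection{Filtrations}
Fix a chart $\iota_*$ on $\Sigma$, and let $\omega_0$ be the chamber at infinity represented by
$\iota_*(-\calS_0)$. For $\omega\in\Omega_0$ there is a unique apartment containing $\omega$ and
$\omega_0$ at infinity. It has a unique chart $\iota_\omega$ agreeing with $\iota_*$ on a translate
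of $-\calS_0$; this is the inverse of the retraction used in \cite{st}. In this way $\Omega_0$ is
identified with the set of all charts on $\Sigma$ that agree with $\iota_*$ on such a translate.

For $h:\Phi^+\to\ZZ\cup\{\infty\}$ put
\[
 K_h=\{x\in\mathfrak a:\alpha(x)\le h(\alpha)\text{ for all }\alpha\in\Phi^+\}.
\]
We call $h$ \emph{tight} if $\calH(K_h)=\{H_{\alpha,k}:k<h(\alpha)\}$. For tight $h$, let $\calF_h$
be the $\sigma$-field generated by $\omega\mapsto\iota_\omega|_{K_h}$. It is atomic when $h$ is
finite. The pointwise maximum $g\vee h$ of tight functions is tight, and
$\calF_{g\vee h}=\calF_g\vee\calF_h$ by (B1). The pointwise minimum $g\wedge h$ is tight exactly
when $K_g$ and $K_h$ are compatible.

We identify $\lambda\in P$ with the tight function $\alpha\mapsto\alpha(\lambda)$. Then
$K_\lambda=\lambda-\calS_0$, and $\calF_\lambda$ is generated by the vertex $\iota_\omega(\lambda)$.
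Let $\pi$ be the measure which gives mass one to the atoms of $\calF_0$ and which, on each atom of
each $\calF_\lambda$, is proportional to the distribution of the random extension. In type
$\tilde A_2$ these are the filtration and the measure of \cite{st}. By Lemma \ref{lem:random}(ii),
the conditional expectation $\EE_hf(\omega)$ with respect to $\calF_h$ is the mean of $f$ over a
random extension of $\iota_\omega|_{K_h}$. We write $\EE_{\alpha,k}$ for the expectation attached to
the half-space $\{\alpha\le k\}$. For $J\subset I$, we write $\EE^J_\lambda$ for the one attached to
$\{x:\alpha_j(x)\le\alpha_j(\lambda)\text{ for }j\in J\}$. Thus $\EE^I_\lambda=\EE_\lambda$.

Lemma \ref{lem:random}(i) gives
\begin{equation}\label{eq:commute}
 \EE_g\EE_h=\EE_{g\wedge h}\qquad\text{if $g$, $h$ and $g\wedge h$ are tight.}
\end{equation}
By Lemma \ref{lem:count}, if $g\le h$ are finite and tight, then
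\begin{equation}\label{eq:regular}
 |\EE_hf|\le q^{\sum_\alpha(h(\alpha)-g(\alpha))}\,\EE_g|f|.
\end{equation}
Let $\calD$ be the linear span of the indicators of atoms of the fields $\calF_\lambda$, $\lambda\in P$.
An atom of $\calF_\lambda$ meets an atom of $\calF_h$ in at most one atom of $\calF_{\lambda\vee h}$.
Therefore, for $f\in\calD$ and finite tight $h$,
\begin{equation}\label{eq:decay}
 \norm{\EE_hf}_{L^\infty}\le C_f\prod_{\alpha\in\Phi^+}2^{\min\{h(\alpha),0\}}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\mu,\nu\in P$ and $i\in I$.
\begin{enumerate}
\item[(i)] If $\beta(\nu)\le\beta(\mu-\varrho)$ for all $\beta$ involving $\alpha_i$, then
$d_\mu\EE_\nu=0$.
\item[(ii)] If $t\ge\max\{0,\alpha_i(\nu)-k\}$ is an integer, then
$\EE_{\alpha_i,k}\EE_\nu=\EE_{\nu+tn_0\varrho}\EE_{\alpha_i,k}\EE_\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\lambda=\mu-\lambda_J$ with $i\notin J$, and let $g=\nu\vee(\lambda-\lambda_i)$. Then
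$g\wedge\lambda=\lambda-\lambda_i$, so \eqref{eq:commute} gives
$\EE_\lambda\EE_\nu=\EE_\lambda\EE_g\EE_\nu=\EE_{\lambda-\lambda_i}\EE_\nu$. Hence the terms of
$d_\mu\EE_\nu$ cancel in pairs.

(ii) We may assume that $t=\alpha_i(\nu)-k>0$. Put $\nu'=\nu-t\lambda_i+tn_0(\varrho-\lambda_i)$.
Then $\alpha_i(\nu')=k$, and $\beta(\nu')\ge\beta(\nu)$ for all other positive roots $\beta$.
By \eqref{eq:commute}, $\EE_{\alpha_i,k}\EE_{\nu\vee\nu'}=\EE_{\nu'}$. Therefore
$\EE_{\alpha_i,k}\EE_\nu=\EE_{\nu'}\EE_\nu$, and $\nu'\preceq\nu+tn_0\varrho$.
\end{proof}

For $\mu\in P$ and $i\in I$, with $k=\alpha_i(\mu)$ and $H=H_{\alpha_i,k}$, we define
\[
 A_{i,\mu}=\frac{q_H\,\EE_{\alpha_i,k}-\EE_{\alpha_i,k+1}}{q_H-1}.
\]
Let $s_i$ be the reflection in $\{\alpha_i=0\}$, and fix a reduced expression $s_{i_1}\cdots s_{i_N}$
of the longest element of the finite Weyl group. The next lemma is our substitute for $(F_4)$.

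\begin{lemma}\label{lem:gallery}
For bounded $f$, the function $A_{i_1,\mu}\cdots A_{i_N,\mu}f$ is $\calF_{\mu+\varrho}$-measurable.
\end{lemma}
\begin{proof}
Moving the origin, we may assume $\mu=0$. Fix $\omega\in\Omega_0$ and let $z=\iota_\omega(0)$.
A point $\eta\in\Omega_0$ with $\iota_\eta(0)=z$ is determined by the sector $\iota_\eta(\calS_0)$.
Let $c(\eta)$ be the initial chamber of this sector.

The value $A_{i,0}f(\eta)$ is the mean of $f(\eta')$, where $\eta'$ is produced as follows. Keep
$\iota_\eta$ on $\{\alpha_i\le0\}$, choose uniformly one of the $q_H-1$ extensions to
$\{\alpha_i\le1\}$ other than $\iota_\eta$, and extend it randomly. The choice amounts to picking
$c(\eta')\ne c(\eta)$ among the chambers which share the $i$-panel of $c(\eta)$ and are opposite, in the
link of $z$, to the initial chamber of the sector from $z$ to $\omega_0$. So its distribution depends
only on $c(\eta)$. The sets $\{\alpha_i\le1\}$ and $\calS_0$ are compatible. Their intersection $L_i$ is
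the smallest convex set containing the initial chamber of $\calS_0$ and the face
$\calS_0\cap\{\alpha_i=0\}$. By Lemma \ref{lem:random}(i) we obtain the following rule.
\begin{itemize}
\item[($*$)] Given $c(\eta')$, the sector of $\eta'$ is a random extension of the chart on $L_i$
determined by $c(\eta')$ and by the $i$-face of the sector of $\eta$.
\end{itemize}
Thus $A_{i_1,0}\cdots A_{i_N,0}f(\omega)$ is the mean of $f(\eta_N)$ for a Markov chain
$\omega=\eta_0,\eta_1,\dots,\eta_N$. The distribution of the gallery $c_l=c(\eta_l)$, $0\le l\le N$,
depends only on $c_0$, which is $\calF_\varrho$-measurable. We condition on this gallery. It suffices
to show that the distribution of $\eta_N$ then depends only on $c_N$.

Let $w_l=s_{i_1}\cdots s_{i_l}$, with $w_0$ the identity. Let $U_l$ be the smallest convex set
containing the sectors $w_0\calS_0,\dots,w_{l-1}\calS_0$ and all chambers at the origin.
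The gallery $(c_l)$ has reduced type and no repetitions. So $c_N$ is opposite to $c_0$, and every
apartment containing these two chambers contains the whole gallery. By (B3), there is a chart on $U_1$
which agrees with $\iota_\omega$ on $\calS_0$ and maps the initial chamber of $w_l\calS_0$ to $c_l$
for every $l$. Let $\kappa$ be a random extension of this chart.

The walls meeting the interior of $w_l\calS_0$ are $\{\gamma=k\}$ with $\gamma\in w_l\Phi^+$ and $k\ge1$.
The root $\gamma_l=w_l\alpha_{i_l}$ is non-positive on all the earlier sectors, because the expression is
reduced. Hence $\gamma_l\le1$ on $U_l$, and $U_l\cap w_l\calS_0=w_lL_{i_l}$. The walls with
$\gamma\ne\gamma_l$ meet the interior of $w_lL_{i_l}$. So $U_l$ and $w_l\calS_0$ are compatible.
By Lemma \ref{lem:random}, the sectors $\kappa(w_l\calS_0)$ follow the rule ($*$). They therefore have
the same joint distribution as the sectors of $\eta_0,\dots,\eta_N$.

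Finally, every negative root is at most $1$ on $U_1$. So $U_1$ is compatible with
$w_N\calS_0=-\calS_0$, and their intersection is a single chamber. By Lemma \ref{lem:random}(i), the last
sector is a random extension of the chart of $c_N$.
\end{proof}

\section{Multiple differences}
\subsection{Factorization}
A \emph{word} of length $l\le r$ is given by distinct indices $\sigma_1,\dots,\sigma_l\in I$ and points
$\theta_1,\dots,\theta_l\in P$. It is the family of operators
\[
 W_\mu=\partial_{l,\mu}\cdots\partial_{1,\mu},\qquad
 \partial_{j,\mu}=\EE^{J_j}_{\mu+\theta_j}-\EE^{J_j}_{\mu+\theta_j-\lambda_{\sigma_j}},\qquad
 J_j=\{\sigma_1,\dots,\sigma_j\}.
\]
Note that $\partial_{j,\mu}$ depends only on the coordinates $\alpha_i(\mu)$ with $i\in J_j$. As a
function of $\alpha_{\sigma_j}(\mu)$ alone, it is the sequence of martingale difference operators of a
one parameter filtration.

\begin{proposition}\label{prop:factor}
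There is a finite set $\mathcal W$ of words of length $r$ such that, for every large enough constant $m$,
\[
 |d_\mu f|\lesssim\sum_{W\in\mathcal W}\EE_{\mu-m\varrho}|W_\mu f|,\qquad \mu\in P,\ f\in\calD.
\]
\end{proposition}
\begin{proof}
Call a family $(Y_\mu:\mu\in P)$ \emph{admissible} if it is a finite sum of families
\[
 c_\mu\, d_\mu\,\EE_{\alpha_{j_1},\alpha_{j_1}(\mu)+k_1}\cdots\EE_{\alpha_{j_s},\alpha_{j_s}(\mu)+k_s},
\]
where $s\ge0$, the scalars $c_\mu$ are bounded, and the remaining data do not depend on $\mu$.
Given $\theta\in P$ and $i\in I$, for all large $n$, independently of $\mu$, we have
\begin{equation}\label{eq:adm}
 Y_\mu=Y_\mu\EE_{\mu+n\varrho},\qquad Y_\mu\EE_{\mu+\theta-n\lambda_i}=0,\qquad
 |Y_\mu g|\le C_{Y,n}\,\EE_{\mu-n\varrho}|g|.
\end{equation}
The first property follows by induction on $s$ from the adjoint of Lemma \ref{lem:basic}(ii).
The second is Lemma \ref{lem:basic}(i) when $s=0$. By Lemma \ref{lem:basic}(ii), each further factor
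only replaces $\theta$ by $\theta+tn_0\varrho$, with $t$ independent of $n$. The third property follows
from \eqref{eq:regular} and the tower property.

It is therefore enough to write $d_\mu$ as a finite sum of products $Y_\mu W_\mu$, with $Y$ admissible
and $W$ of length $r$. We start from $d_\mu$ and the empty word. We show that a product $Y_\mu W_\mu$
with $W$ of length $l<r$ is a sum of such products with words of length $l+1$.

Let $J=J_l$ and $\nu=\mu+\theta_l-n\lambda_{I\setminus J}$, where $J_0=\emptyset$ and $\theta_0=0$.
By \eqref{eq:adm} we can fix $n$ so that $Y_\mu\EE_{\nu+\varrho}=0$. Then
$Y_\mu A_{i_1,\nu}\cdots A_{i_N,\nu}=0$ by Lemma \ref{lem:gallery}. Hence
\[
 Y_\mu=\sum_{s=1}^NY^s_\mu,\qquad
 Y^s_\mu=Y_\mu A_{i_1,\nu}\cdots A_{i_{s-1},\nu}(1-A_{i_s,\nu}).
\]
Each $Y^s$ is admissible. Fix $s$ and put $i=i_s$. Because of its last factor, $Y^s_\mu$ satisfies
\begin{equation}\label{eq:kill}
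 Y^s_\mu\,\EE_{\alpha_i,\alpha_i(\nu)}=0.
\end{equation}
If $i\in J$, then $W_\mu=\EE^J_{\mu+\theta_l}W_\mu=\EE_{\alpha_i,\alpha_i(\nu)}W_\mu$, so $Y^s_\mu W_\mu=0$.
If $i\notin J$, put $J'=J\cup\{i\}$. By \eqref{eq:adm} there is a constant $n'$ with
$Y^s_\mu=Y^s_\mu\EE^{J'}_{\mu+n'\varrho}$. By \eqref{eq:kill} there is a constant $n''\ge1$ with
$Y^s_\mu\EE^{J'}_{\mu+n'\varrho-n''\lambda_i}=0$. Therefore
\[
 Y^s_\mu W_\mu=\sum_{k=0}^{n''-1}Y^s_\mu
 \Big(\EE^{J'}_{\mu+n'\varrho-k\lambda_i}-\EE^{J'}_{\mu+n'\varrho-(k+1)\lambda_i}\Big)W_\mu,
\]
which has the required form.
\end{proof}

We also record an elementary identity. For $\lambda\in P$ and $n\ge1$ let
\[
 D_{\lambda,n}=\sum_{J\subset I}(-1)^{|J|}\EE_{\lambda-n\lambda_J}
 =\sum_{\theta\in P:\ 0\le\alpha_i(\theta)<n\text{ for all }i}d_{\lambda-\theta}.
\]
For any linear operator $X$,
\begin{equation}\label{eq:D}
 X=XD_{\lambda,n}\qquad\text{if $X\EE_\lambda=X$ and $X\EE_{\lambda-n\lambda_i}=0$ for all $i\in I$.}
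\end{equation}
In particular, $d_\mu=d_\mu D_{\mu,n_0}$ by Lemma \ref{lem:basic}(i). Taking adjoints gives
$d_\mu=D_{\mu,n_0}d_\mu$.

\subsection{A weighted square function estimate}
For $v\ge1$ we define
\[
 \psi_{-1}(v)=v^2,\qquad\psi_0(v)=v+\log v,\qquad
 \psi_j(v)=\frac{v}{\log^j(e^{2r}v)}\quad(1\le j\le r-1).
\]
These functions are increasing and satisfy $\psi_j(2v)\le4\psi_j(v)$.

\begin{lemma}\label{lem:bellman}
Let $(\mathcal G_k:k\in\ZZ)$ be a filtration by $\sigma$-finite fields. Let $u$ and $v\ge1$ be bounded
real functions such that $u$ and $v-1$ vanish outside a set of finite measure. Put
$u_k=\EE[u|\mathcal G_k]$ and $v_k=\EE[v|\mathcal G_k]$. Then for $0\le j\le r-1$
\[
 \sum_{k\in\ZZ}\int\frac{|u_k-u_{k-1}|^2}{\psi_{j-1}\big(\frac12(v_k+v_{k-1})\big)}\dpi
 \lesssim\int\frac{u^2}{\psi_j(v)}\dpi .
\]
\end{lemma}
\begin{proof}
Write $\psi=\psi_j$ and $\mathcal B(u,v)=u^2/\psi(v)$. Put $\tau=-\psi\psi''/(\psi')^2$ and
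$\zeta=uz\psi'/\psi$. The Hessian of $\mathcal B$, evaluated on a vector $(y,z)$, equals
\[
 \frac{2(y-\zeta)^2+\tau\zeta^2}{\psi}\ge\frac{\min\{2,\tau\}}{2\psi}\,y^2,
\]
provided $\tau\ge0$. If $j=0$, then $\tau\ge1/(4v)$. If $j\ge1$, let $L=\log(e^{2r}v)\ge2(j+1)$. Then
\[
 0<\psi'\le L^{-j},\qquad
 -\psi''=\frac{j}{vL^{j+1}}\Big(1-\frac{j+1}{L}\Big)\ge\frac1{2vL^{j+1}},
\]
so $\tau\ge1/(2L)$. In both cases $\mathcal B$ is convex and its Hessian is $\gtrsim y^2/\psi_{j-1}(v)$.

Apply Taylor's formula on the segment from $(u_{k-1},v_{k-1})$ to $(u_k,v_k)$. On this segment the second
coordinate is at most $v_k+v_{k-1}$, and the first order term has integral zero. Hence the $k$th term
of the sum is
\[
 \lesssim\int\mathcal B(u_k,v_k)\dpi-\int\mathcal B(u_{k-1},v_{k-1})\dpi .
\]
These differences telescope. By Jensen's inequality,
$0\le\int\mathcal B(u_k,v_k)\dpi\le\int\mathcal B(u,v)\dpi$.
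\end{proof}

\begin{theorem}\label{th:key}
There is a constant $m\ge1$ such that \eqref{eq:key} holds for all non-negative $f\in\calD$.
\end{theorem}
\begin{proof}
Let $W\in\mathcal W$. Put $u^0_\mu=f$ and $v^0_\mu=1+f$, and for $1\le j\le r$ put
\[
 u^j_\mu=\partial_{j,\mu}u^{j-1}_\mu,\qquad
 v^j_\mu=\tfrac12\Big(\EE^{J_j}_{\mu+\theta_j}+\EE^{J_j}_{\mu+\theta_j-\lambda_{\sigma_j}}\Big)v^{j-1}_\mu .
\]
The pair $(u^{j-1}_\mu,v^{j-1}_\mu)$ depends only on the coordinates $\alpha_i(\mu)$, $i\in J_{j-1}$.
With these fixed, Lemma \ref{lem:bellman} gives
\[
 \sum_{\alpha_{\sigma_j}(\mu)\in\ZZ}\int\frac{|u^j_\mu|^2}{\psi_{r-1-j}(v^j_\mu)}\dpi
 \lesssim\int\frac{|u^{j-1}_\mu|^2}{\psi_{r-j}(v^{j-1}_\mu)}\dpi .
\]
Using this for $j=r,r-1,\dots,1$, we get
\[
 \sum_{\mu\in P}\int\frac{|W_\mu f|^2}{(v^r_\mu)^2}\dpi
 \lesssim\int\frac{f^2}{\psi_{r-1}(1+f)}\dpi\lesssim\int\Psi(f)\dpi .
\]
Take $m$ so large that Proposition \ref{prop:factor} applies and $-m\varrho\preceq\theta_j-\varrho$ for all
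$j$ and all words in $\mathcal W$. Since $J_r=I$, \eqref{eq:regular} and the tower property give
\[
 v^r_\mu\lesssim\EE_{\mu-m\varrho}v^{r-1}_\mu=1+f_{\mu-m\varrho}.
\]
By Proposition \ref{prop:factor}, $|d_\mu f|^2\lesssim\sum_W\EE_{\mu-m\varrho}|W_\mu f|^2$. Multiply this by
the $\calF_{\mu-m\varrho}$-measurable function $(1+f_{\mu-m\varrho})^{-2}$, integrate, and sum over $\mu$.
\end{proof}

\section{Littlewood--Paley theory}
\subsection{Maximal function}
The differences $d_\mu$ are not orthogonal, so we use a second system of differences. Let $R$ be a large
constant. Choose numbers $b_\alpha\in[R|\alpha|,R|\alpha|+1]$, $\alpha\in\Phi^+$, and for $x\in\mathfrak a$ set
\[
 \hat x(\alpha)=\lfloor\alpha(x)+b_\alpha\rfloor,\qquad
 B(x)=\{\alpha\in\Phi^+:\alpha(x)+b_\alpha\in\ZZ\}.
\]
We choose $(b_\alpha)$ outside a countable union of hyperplanes, so that every set $B(x)$ is linearly
independent. Then the functions $\hat y$, for $y$ in a small neighborhood of $x$, are exactly the functions
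$\hat x-\ind{B}$ with $B\subset B(x)$.

Every $\hat x$ is tight. Indeed, given $\alpha\in\Phi^+$, move from $x$ orthogonally to $\ker\alpha$ to the
point $y$ where $\alpha(y)=\hat x(\alpha)-\frac12$. Any other positive root $\beta$ makes an angle
$\vartheta\neq0$ with $\alpha$. So, if $R$ is large,
\[
 \beta(y)=\beta(x)+R|\beta|\cos\vartheta+O(1)<\hat x(\beta).
\]
Thus $y\in K_{\hat x}$ and $\alpha(y)>\hat x(\alpha)-1$. Since $\hat x(\alpha)-\alpha(x)$ is bounded,
\eqref{eq:regular} gives
\begin{equation}\label{eq:compare}
 M^*f\lesssim\sup_{x\in\mathfrak a}\EE_{\hat x}f\qquad\text{for }f\ge0.
\end{equation}

For a linear basis $B\subset\Phi^+$ of $\mathfrak a^*$, let $\calV_B=\{\xi\in\mathfrak a:B(\xi)=B\}$.
The map $\xi\mapsto\hat\xi|_B$ is a bijection from $\calV_B$ onto $\ZZ^B$. Let $\calV$ be the union of the sets
$\calV_B$. For $\xi\in\calV_B$ we define the self-adjoint operator
\[
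 \Delta_\xi=\sum_{B'\subset B}(-1)^{|B'|}\,\EE_{\hat\xi-\ind{B'}}.
\]
Let $\beta\in B$. By \eqref{eq:commute},
$\EE_{\beta,\hat\xi(\beta)-1}\EE_{\hat\xi-\ind{B'}}=\EE_{\hat\xi-\ind{B'\cup\{\beta\}}}$. Therefore
\begin{equation}\label{eq:cancel}
 \EE_{\beta,k}\Delta_\xi=\Delta_\xi\EE_{\beta,k}=
 \begin{cases}\Delta_\xi&\text{if }k\ge\hat\xi(\beta),\\0&\text{if }k<\hat\xi(\beta).\end{cases}
\end{equation}
In particular, the operators $\Delta_\xi$, $\xi\in\calV_B$, have mutually orthogonal ranges.

\begin{lemma}\label{lem:transfer}
There are points $\mu_\xi\in P$, $\xi\in\calV$, with $\mu_\xi\le\hat\xi-\ind{B(\xi)}$, such that for all
non-negative $f\in\calD$
\[
 \sum_{\xi\in\calV}\int\frac{|\Delta_\xi f|^2}{(1+f_{\mu_\xi})^2}\dpi\lesssim\int\Psi(f)\dpi .
\]
\end{lemma}
\begin{proof}
Choose $\lambda\in P$ with $\hat\xi\le\lambda$, at bounded distance from $\xi$. For each $i\in I$ some root of
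$B(\xi)$ involves $\alpha_i$. So, by \eqref{eq:cancel}, there is a constant $n$ with
$\Delta_\xi\EE_{\lambda-n\lambda_i}=0$ for all $i$. By \eqref{eq:D}, $\Delta_\xi=\Delta_\xi D_{\lambda,n}$.
Put $\mu_\xi=\lambda-n'\varrho$ with a large constant $n'$. For $\theta$ ranging as in the definition of
$D_{\lambda,n}$, \eqref{eq:regular} gives
\[
 |\Delta_\xi f|^2\lesssim\sum_\theta\EE_{\mu_\xi}|d_{\lambda-\theta}f|^2,\qquad
 f_{\lambda-\theta-m\varrho}\lesssim f_{\mu_\xi}.
\]
Each point of $P$ occurs as $\lambda-\theta$ for boundedly many $\xi$, so the lemma follows from
Theorem \ref{th:key}.
\end{proof}

Fix a linear form $\phi=\sum t_i\alpha_i$ with all $t_i>0$, whose coordinates in every basis $B\subset\Phi^+$
are non-zero. For $\beta\in B$, put $\epsilon_{B,\beta}=0$ if the $\beta$-coordinate of $\phi$ in the basis $B$ is
positive, and $\epsilon_{B,\beta}=1$ otherwise. For $\xi\in\calV_B$ we set
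\[
 c_\xi(\hat x)=\prod_{\beta\in B}\Big(\ind{\{\hat x(\beta)\ge\hat\xi(\beta)\}}-\epsilon_{B,\beta}\Big).
\]
The signs are chosen so that $c_\xi(\hat x)\ne0$ implies $\phi(\xi)\le\phi(x)$.

\begin{lemma}\label{lem:expansion}
If $f\in\calD$, then $\sum_\xi\norm{\Delta_\xi f}_{L^\infty}<\infty$, and for every $x\in\mathfrak a$
\[
 \EE_{\hat x}f=\sum_{\xi\in\calV}c_\xi(\hat x)\,\Delta_\xi f .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:cancel}, $\Delta_\xi f=0$ when $\hat\xi(\beta)$ is large for some $\beta\in B(\xi)$. Together with
\eqref{eq:decay} this gives the summability. Fix $\omega$, and let $G(\hat x)$ be the difference of the two
sides at $\omega$. If $\phi(x)\to-\infty$, then $\min_i\alpha_i(x)\to-\infty$, so the left-hand side tends to zero
by \eqref{eq:decay}. The right-hand side is then dominated by a tail of a convergent series. Hence
$G(\hat x)\to0$ as $\phi(x)\to-\infty$.

For $B\subset B(x)$ put $\delta_BG(x)=\sum_{B'\subset B}(-1)^{|B'|}G(\hat x-\ind{B'})$. We show by downward
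induction on $|B|$ that $\delta_BG(x)=0$. The case $B=\emptyset$ is the lemma.

Let $|B|=r$, so that $x\in\calV_B$. From the product form of $c_\xi$ we see that $\delta_Bc_\xi(x)$ equals $1$
if $\xi=x$ and $0$ otherwise. Hence $\delta_BG(x)=0$.

Let $|B|<r$, and let $E=\{y:\beta(y)=\beta(x)\text{ for all }\beta\in B\}$. If $y'\in E$ is close to $y\in E$,
then $\hat y'=\hat y-\ind{B''}$ for some $B''\subset B(y)\setminus B$. By the inductive hypothesis,
\[
 \delta_BG(y')=\sum_{B'\subset B''}(-1)^{|B'|}\delta_{B\cup B'}G(y)=\delta_BG(y).
\]
So $\delta_BG$ is constant on $E$. Since $B$ extends to a basis in $\Phi^+$, the form $\phi$ is not in the span of
$B$, and it is therefore unbounded below on $E$. Hence the constant is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f\in\calD$ be non-negative and let $t>0$. Put
\[
 a_\xi=\ind{\{f_{\mu_\xi}\le2t\}},\qquad
 G_B=\sum_{\xi\in\calV_B}a_\xi\Delta_\xi f=\sum_{\xi\in\calV_B}\Delta_\xi(a_\xi f).
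\]
The terms of $G_B$ are orthogonal. On the set $\{M^*f\le2t\}$ all the $a_\xi$ equal one. So, by
Lemma \ref{lem:expansion} and \eqref{eq:cancel}, on this set we have for all $x$
\[
 \EE_{\hat x}f=\sum_B\prod_{\beta\in B}\big(\EE_{\beta,\hat x(\beta)}-\epsilon_{B,\beta}\big)G_B,
\]
with each product taken in any fixed order. By $r$ applications of Doob's inequality, the supremum over $x$
of the absolute value of the right-hand side has $L^2$ norm at most $3^r\sum_B\norm{G_B}_{L^2}$. Now
\eqref{eq:compare} and Chebyshev's inequality give
\[
 \pi\big(\{t<M^*f\le2t\}\big)\lesssim t^{-2}\sum_{\xi\in\calV}\int|\Delta_\xi f|^2\,\ind{\{f_{\mu_\xi}\le2t\}}\dpi .
\]
We sum this over $t=2^j$, $j\ge0$. Since $M^*f$ is bounded and
$\sum_{j\ge0}4^{-j}\ind{\{v\le2^{j+1}\}}\lesssim(1+v)^{-2}$ for $v\ge0$, Lemma \ref{lem:transfer} yields
\begin{equation}\label{eq:modular}
 \pi\big(\{M^*f>1\}\big)\lesssim\int\Psi(|f|)\dpi .
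\end{equation}

For a general locally integrable $f$, let $Q_n$ be the atom of $\calF_{-n\varrho}$ containing a fixed point, and put
$f^{(n)}=\ind{Q_n}\EE_{n\varrho}f\in\calD$. For every $\lambda$ and $\omega$ we have
$f^{(n)}_\lambda(\omega)=f_\lambda(\omega)$ when $n$ is large. The function $\Psi$ is comparable to a convex
function, so $\int\Psi(|f^{(n)}|)\dpi\lesssim\int\Psi(|f|)\dpi$. By Fatou's lemma \eqref{eq:modular} holds for $f$.
Replacing $f$ by $f/t$ gives \eqref{eq:weak}.

For $1<p\le3/2$, integrating \eqref{eq:modular} over the levels gives
\begin{equation}\label{eq:integrate}
 \norm{M^*f}_{L^p}^p\lesssim\norm{f}_{L^p}^p\int_0^\infty\Psi(s)s^{-p-1}\,{\rm d}s
 \lesssim(p-1)^{-r}\norm{f}_{L^p}^p .
\end{equation}
For larger $p$ we interpolate with the trivial bound on $L^\infty$.
\end{proof}

\subsection{Martingale transforms and the square function}
\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
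Apply Theorem \ref{th:key} to $\varepsilon f$, divide by $\varepsilon^2$, and let $\varepsilon\to0$. This gives
$\norm{Sf}_{L^2}\lesssim\norm{f}_{L^2}$, first for non-negative $f\in\calD$, and then for all $f\in L^2$.

Let $T=\sum a_\mu d_\mu$ be a martingale transform with finitely many terms. Since $a_\mu$ commutes with
$d_\mu$ and $d_\mu=D_{\mu,n_0}d_\mu$, for $g\in\calD$ we have
\begin{equation}\label{eq:dual}
 |\langle Tf,g\rangle|=\Big|\sum_\mu\langle a_\mu d_\mu f,D_{\mu,n_0}g\rangle\Big|
 \lesssim\int\Big(\sum_\mu|a_\mu d_\mu f|^2\Big)^{1/2}Sg\dpi .
\end{equation}
In particular, $\norm{Tf}_{L^2}^2\lesssim\sum_\mu\norm{a_\mu d_\mu f}_{L^2}^2$.

Let $f\in\calD$ be non-negative, and put $\chi_\mu=\ind{\{f_{\mu-m\varrho}\le1\}}$. On the set $\{M^*f\le1\}$ all the
$\chi_\mu$ equal one. There $Sf$ coincides with $(\sum|\chi_\mu d_\mu f|^2)^{1/2}$, and $Tf$ coincides with the
martingale transform $\sum a_\mu\chi_\mu d_\mu f$. By Chebyshev's inequality, \eqref{eq:modular} and
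Theorem \ref{th:key},
\[
 \pi\big(\{Sf>1\}\big)+\pi\big(\{|Tf|>1\}\big)
 \lesssim\pi\big(\{M^*f>1\}\big)+\sum_\mu\norm{\chi_\mu d_\mu f}_{L^2}^2\lesssim\int\Psi(f)\dpi .
\]
We decompose an arbitrary $f\in\calD$ into non-negative parts, and then use the functions $f^{(n)}$ as above.
This proves \eqref{eq:modular}, and hence \eqref{eq:weak}, for $S$ and for finite transforms.

As in \eqref{eq:integrate}, finite transforms have norm $\lesssim(p-1)^{-r}$ on $L^p$ for $1<p\le3/2$. The adjoint
of a martingale transform is a martingale transform. So duality and interpolation give the bound $C_p$ for all
$p\in(1,\infty)$. By Khintchine's inequality,
\begin{equation}\label{eq:khin}
 \norm{Sf}_{L^p}\lesssim\sup_T\norm{Tf}_{L^p}\le C_p\norm{f}_{L^p},
\end{equation}
where the supremum is over finite transforms with constant coefficients in $\{0,\pm1\}$.

For $f\in L^p$, \eqref{eq:dual} and \eqref{eq:khin} bound the $L^p$ norm of any finite part of the series $Tf$ by a
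multiple of the $L^p$ norm of the corresponding part of $Sf$. By dominated convergence the series converges
unconditionally in $L^p$. If $\int\Psi(|f|)\dpi<\infty$, then for each $t>0$ there is $g\in\calD$ with
$\int\Psi(|f-g|/t)\dpi$ arbitrarily small. The uniform estimate for finite transforms then gives unconditional
convergence in measure. In both cases the bounds pass to the limit.

Finally, let $f\in\calD$. By \eqref{eq:decay}, $\EE_{n\varrho-2n\lambda_J}f$ tends to zero uniformly if
$J\ne\emptyset$. Hence $D_{n\varrho,2n}f\to f$ uniformly. Applying \eqref{eq:dual} to $T=D_{n\varrho,2n}$ we get
\[
 |\langle f,g\rangle|\lesssim\norm{Sf}_{L^p}\norm{Sg}_{L^{p'}}\lesssim C_p\norm{Sf}_{L^p}\norm{g}_{L^{p'}} .
\]
This is the lower bound in Theorem \ref{thm:B} for $f\in\calD$. It extends to $L^p$ by density and \eqref{eq:khin}.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Theorem \ref{thm:D}]
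Fix $\eta\in\Omega_0$, let $Q_\lambda$ be the atom of $\calF_\lambda$ containing $\eta$, and let $f=\ind{Q_0}$.
Let $Z_\lambda\subset Q_\lambda$ be the set of those $\omega$ for which $\iota_\omega$ and $\iota_\eta$ agree exactly
on $K_\lambda$. The sets $Z_\lambda$ are pairwise disjoint.

The functions $\lambda+\ind{\{\alpha_i\}}$, $i\in I$, are tight, and so are their maxima. A point $\omega\in Q_\lambda$
belongs to $Z_\lambda$ unless the two charts agree on one of the sets $K_{\lambda+\ind{\{\alpha_i\}}}$. By
Lemma \ref{lem:count}, these $r$ events are independent on $Q_\lambda$, and each has conditional probability at most
$1/2$. Hence $\pi(Z_\lambda)\ge2^{-r}\pi(Q_\lambda)$.

Let $\lambda\preceq-\varrho$. On $Z_\lambda$ we have $f_\lambda=\pi(Q_\lambda)^{-1}$, and $f_{\lambda+\lambda_J}=0$ for
$J\ne\emptyset$. Therefore
\[
 \min\{M^*f,Sf\}\ge|d_{\lambda+\varrho}f|=\pi(Q_\lambda)^{-1}\qquad\text{on }Z_\lambda .
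\]
Replacing $\lambda$ by $\lambda-\lambda_i$ multiplies $\pi(Q_\lambda)$ by a factor between $2$ and a constant $C_0$.
So for small $t$ there are $\gtrsim\log^{r-1}(1/t)$ points $\lambda\preceq-\varrho$ with
$(C_0t)^{-1}\le\pi(Q_\lambda)<t^{-1}$. Indeed, choose the first $r-1$ coordinates of $\lambda$ freely in
$[-c\log(1/t),-1]$, and adjust the last one. This proves the estimate for the level sets of $M^*f$ and $Sf$.
Moreover,
\[
 \int\min\{M^*f,Sf\}^p\dpi\gtrsim\sum_{\lambda\preceq-\varrho}\pi(Q_\lambda)^{1-p}
 \ge\Big(\sum_{k\ge1}C_0^{-(p-1)k}\Big)^r\gtrsim(p-1)^{-r},
\]
and $(p-1)^{-r/p}\gtrsim(p-1)^{-r}$ for $1<p\le2$.

For martingale transforms the $L^p$ bound now follows from \eqref{eq:khin}. For the level set, let
$T=\sum\pm d_{\lambda+\varrho}$, where $\lambda$ runs over the points chosen above and the signs are independent and
symmetric. At each point of $Z_\lambda$ we have $|Tf|\ge|d_{\lambda+\varrho}f|>t$ with probability at least $1/2$.
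Hence some choice of signs gives the required estimate.
\end{proof}

\end{document}
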